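# Dark Photon Bremsstrahlung from Pions and Protons on Opaque Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bremsstrahlung from secondary pions and primary protons is a leading source of GeV-scale dark photons at beam dumps. Current predictions depend on an unmeasured off-shell form factor, which can make the rate arbitrarily small. We calculate the process to all orders in nuclear scattering, including absorption of the vector mesons that generate the timelike form factor. The chiral and splitting-function calculations are limits of our formula. Within Glauber theory and vector dominance, we prove a lower bound that holds for every timelike and off-shell form factor. On iron, the cross section is at least 187 mb for pions, and 166 mb for protons, times a dark photon density fixed by electron scattering. We also find that the $\rho$ peak is reduced by a factor of about 2–4, and that the chiral calculation overestimates radiation from pion deflection by a factor of about 70. Finally, a sum over the whole pion cascade limits the DarkQuest reach from pion-induced Drell–Yan production to about 2.7 GeV.

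## I. Introduction

A massive vector $A'$ that mixes kinetically with the photon couples to the electromagnetic current with strength $\epsilon e$ [1]. Proton beam dumps such as SpinQuest and its DarkQuest upgrade can search for it at $\epsilon\sim10^{-7}$ [2]. For masses near 1 GeV, their sensitivity rests largely on bremsstrahlung from fast hadrons.

Curtin, Kahn and Nguyen [3] observed that secondary charged pions also radiate. They calculated $\pi N\to\pi NA'$ in chiral perturbation theory, with a momentum cutoff and a variable target mass $M_T$. They found a reach of about 2 GeV and anticipated a multi-GeV reach from quark-level processes.

Gorbunov and Kriukova [4] showed that the chiral amplitude fails at these energies. They calculated inelastic bremsstrahlung and Drell–Yan production on a free proton, and left elastic bremsstrahlung and the DarkQuest signal open. As in current treatments of proton bremsstrahlung [5,6], their amplitude contains a timelike form factor and an off-shell cutoff $\Lambda$. This cutoff is varied over 1–2 GeV in Ref. [6] and over 0.5–2 GeV in Ref. [7]. The latter stresses that the lower end is not fixed by data, and finds that the flux is uncertain by orders of magnitude.

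In this paper we show that the nucleus supplies the missing lower limit. A fast hadron carries a cloud of dark photons, determined by its *spacelike* form factor. The rest of the emission amplitude arrives at the target as vector mesons and converts afterwards. The two parts may cancel in vacuum, but the nucleus absorbs only the second. Since the absorption varies with impact parameter, no choice of form factors can maintain the cancellation everywhere.

The tools we use are established. Landau and Pomeranchuk studied real photons from diffracted and absorbed pions [8], and later eikonal treatments of radiation include Refs. [9,10]. Vector meson absorption underlies photon shadowing [11] and the rescattering corrections to pion exchange [12]. Massive vector distributions in a hadron were derived in Ref. [13]. To our knowledge, the combined cross section in Eq. (9) and the bound in Eq. (12) are new.

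Section II derives the cross section and the bound. Section III gives a minimum signal and a maximum mass for DarkQuest, and Sec. IV concludes. The appendices contain the nuclear averages and the comparison with the chiral calculation. All numbers are evaluations of the displayed formulas, without simulation.

## II. Production and Decay of Dark Photons

### A. Dark photon model

We take an $A'$ of mass $m$ with $\mathcal L\supset-\epsilon eA'_\mu J^\mu_{\rm em}$ and work to lowest order in $\epsilon$. The projectile $h$ is a charged pion or a proton. We make four assumptions about the hadronic physics.

1. **High energy.** Nucleon positions and projectile fluctuations are frozen during the collision. Elastic amplitudes are absorptive, helicity conserving and independent of energy.
2. **Vector dominance.** The $A'$ is emitted directly or through one neutral vector state $V$. Each $V$ scatters on a nucleon as a pion does, as is observed for the $\rho$ and $\omega$ [11]. The masses and vertices of these states are arbitrary.
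3. **No radiation from debris.** The products of an inelastic collision do not radiate. This is how Refs. [4–7] separate bremsstrahlung from fragmentation.
4. **Large nucleus.** Nucleons are independently distributed, with a density that varies slowly over the size of the projectile.

We use assumption 2 for $m\lesssim1.3$ GeV, where Ref. [4] finds that bremsstrahlung dominates over Drell–Yan production.

### B. Dark photon production cross section

#### 1. The incoming state

Let $h$ have energy $E$. The $A'$ has energy $\omega=zE$ and relative transverse momentum $\boldsymbol\kappa$. Define

$$
Q^2=\frac{\kappa^2+z^2m_h^2}{1-z},\qquad \eta^2=(1-z)m^2+z^2m_h^2,\qquad H=\kappa^2+\eta^2=(1-z)(Q^2+m^2). \tag{1}
$$

If the hadron momenta $p$ and $p'$ before and after emission are on shell, then $(p-p')^2=-Q^2$.

We use light-front perturbation theory with null vector $n$. For $A'$ momentum $k$, the longitudinal polarization is $k^\mu/m-mn^\mu/(n\cdot k)$. Current conservation removes the first term from the full amplitude, so we drop it before making approximations [14].

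Up to signs, the point-like pion vertex $\varepsilon^*_\lambda\cdot(p+p')$ is then $v_\lambda/z$. The invariant-mass denominator is $H/[z(1-z)]$, and the phase space is $dz\,d^2\kappa/[16\pi^3z(1-z)]$. The wave function is therefore

$$
\psi_\lambda=\frac{v_\lambda}{H},\qquad v=\big(2\kappa_x,\ 2\kappa_y,\ m(2-z)\big), \tag{2}
$$

and any wave function $f$ represents

$$
n_f(z)=\alpha\epsilon^2\,\frac{1-z}{z}\sum_\lambda\int\frac{d^2\kappa}{(2\pi)^2}|f_\lambda|^2 \tag{3}
$$

dark photons per unit $z$.

Now perturb in $\epsilon$ about the exact eigenstates of the strong interaction. The amplitude to find a physical pion and a bare $A'$ in the incoming state is the on-shell current matrix element divided by the same denominator:

$$
C=F_\pi(-Q^2)\,\psi . \tag{4}
$$

This is the dark photon cloud. It involves no off-shell or timelike quantity.

Including the vector states, the incoming and outgoing eigenstates are

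$$
\begin{aligned}
|{\rm in}\rangle&=|h\rangle+C\,|hA'\rangle+\sum_V\Phi_V|hV\rangle,\\
\langle{\rm out}|&=\langle hA'|+\sum_V\theta_V\langle hV|-\Psi\langle h| ,
\end{aligned} \tag{5}
$$

where $\theta_V$ is the $V$–$A'$ mixing. Orthogonality gives $\Psi=C+\sum_V\theta_V\Phi_V$.

The function $\Psi$ is the emission amplitude used in earlier work. To see this, measure energies in units of $1/2\omega$. The two-particle states lie $Q^2+m^2$ and $Q^2+m_V^2$ above the pion. With $w=v/(1-z)$, write the direct, $V$-emission and conversion vertices as $-f_0w$, $-g_Vw$ and $-c_V$. Then

$$
\Phi_V=\frac{g_Vw}{Q^2+m_V^2},\qquad \theta_V=\frac{c_V}{m_V^2-m^2},\qquad C=\frac{f_0w+\sum_V c_V\Phi_V}{Q^2+m^2}.
$$

For longitudinal polarization, $g_V$ and $c_V$ acquire factors $m_V/m$ and $m/m_V$, which cancel. Comparison with Eq. (4) gives $F_\pi(s)=f_0+\sum_Vg_Vc_V/(m_V^2-s)$, where the sum becomes a dispersion integral for broad states. Partial fractions give

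$$
\sum_V\theta_V\Phi_V=[F_\pi(m^2)-F_\pi(-Q^2)]\,\psi,
$$

so $\Psi=F_\pi(m^2)\psi$. Reference [4] models the structure of the vertices by taking

$$
\Psi=\frac{F_\pi(m^2)\,\psi}{1+H^2/(z^2\Lambda^4)} . \tag{6}
$$

We leave $\Psi$ arbitrary. Vertex structure cannot alter Eq. (4), because $F_\pi(-Q^2)$ is measured.

#### 2. Scattering through the nucleus

Fourier transform $\boldsymbol\kappa$ to the separation $\mathbf r$. If the projectile has impact parameter $\mathbf b$, the recoiling hadron is at $\mathbf b-z\mathbf r$ and the vector is at $\mathbf b+(1-z)\mathbf r$. For fixed nucleon positions, the elastic $S$-matrix elements are

$$
S_0=S_h(\mathbf b),\qquad S_1=S_h(\mathbf b-z\mathbf r),\qquad S_V=S_V(\mathbf b+(1-z)\mathbf r),
$$

all between 0 and 1. The bare $A'$ does not scatter. The amplitude for the vector to emerge as a dark photon is thus

$$
X=C+S_V(\Psi-C). \tag{7}
$$

A transparent target selects the timelike form factor, and an opaque one selects the spacelike form factor.

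There are two orthogonal classes of final states. If $h$ survives, Eq. (5) gives the amplitude $S_1X-S_0\Psi$. If $h$ breaks up, unitarity sums the squared transition operators to $1-S_1^2$, and by assumption 3 the probability is $(1-S_1^2)|X|^2$. The total probability is

$$
\begin{aligned}
&|S_1X-S_0\Psi|^2+(1-S_1^2)|X|^2\\
&\quad=(1-S_V)^2|C|^2+2(1-S_V)(S_V-S_0S_1)\,{\rm Re}\,C\Psi^*\\
&\qquad+(S_V^2+S_0^2-2S_0S_1S_V)|\Psi|^2 .
\end{aligned} \tag{8}
$$

By closure, summing over nuclear final states amounts to averaging Eq. (8) over nucleon positions. This includes coherent and quasi-elastic scattering, and no target mass appears. Writing $[Y]=\int d^2b\,(1-\langle Y\rangle)$, we obtain

$$
\frac{d\sigma}{dz}=\alpha\epsilon^2\frac{1-z}{z}\sum_\lambda\int d^2r\,\Big(K_0|C|^2+2K_1\,{\rm Re}\,C\Psi^*+K_2|\Psi|^2\Big), \tag{9}
$$

with

$$
\begin{aligned}
K_0&=2[S_V]-[S_V^2],\\
K_1&=[S_V^2]-[S_V]+[S_0S_1]-[S_0S_1S_V],\\
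K_2&=2[S_0S_1S_V]-[S_V^2]-[S_0^2].
\end{aligned} \tag{10}
$$

Since the scattering conserves helicity, the same formula holds for protons with a spin average. The absorption cross section of the projectile is $\sigma_{\rm abs}=[S_0^2]$.

Setting $S_V=1$ gives $K_0=K_1=0$ and

$$
K_2=\sigma_{\rm abs}+\int d^2b\,\langle(S_0-S_1)^2\rangle .
$$

The first term yields $d\sigma/dz=\sigma_{\rm abs}n_\Psi$. Since $\sum_\lambda v_\lambda^2=4H+z^2(m^2-4m_\pi^2)$, this reproduces the splitting function in Eq. (3.27) of Ref. [4]. The second term is radiation from deflection. Its Born approximation with the chiral amplitude is the high-energy limit of Ref. [3], which we evaluate in Appendix B.

#### 3. A lower bound on the cross section

The coefficient $K_0$ is a constant, while $K_1$ and $K_2$ depend on $r$ and $z$. Appendix A proves the bounds in Table I for all $r$ and $z$.

**Table I.** Coefficients for iron, in mb.

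| $h$ | $\sigma_{\rm abs}$ | $K_0$ | $\bar K_1$ (bound on $\lvert K_1\rvert$) | $K_2^-$ (lower bound) | $K_2^+$ (upper bound) |
|---|---|---|---|---|---|
| $\pi^\pm$ | 577 | 274.2 | 118.0 | 160.0 | 335.2 |
| $p$ | 709 | 274.2 | 151.5 | 213.6 | 411.8 |

Applying the Cauchy–Schwarz inequality to the interference term in Eq. (9) gives

$$
K_0n_C-2\bar K_1\sqrt{n_Cn_\Psi}+K_2^-n_\Psi\ \le\ \frac{d\sigma}{dz}\ \le\ K_0n_C+2\bar K_1\sqrt{n_Cn_\Psi}+K_2^+n_\Psi . \tag{11}
$$

The left side is a quadratic in $\sqrt{n_\Psi}$. Minimizing it gives our main result: for **every** $\Psi$,

$$
\boxed{\ \frac{d\sigma}{dz}\ \ge\ \Big(K_0-\frac{\bar K_1^2}{K_2^-}\Big)n_C(z)\ \ge\ n_C(z)\times\begin{cases}187\ {\rm mb}&(\pi^\pm\,{\rm Fe}),\\ 166\ {\rm mb}&(p\,{\rm Fe}).\end{cases}} \tag{12}
$$

The choice $\Psi=0$ gives $274\ {\rm mb}\times n_C$. No bound valid for all $\Psi$ can therefore improve these constants by more than a factor of 1.5 for pions or 1.7 for protons.

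Equation (11) also determines the effect on a resonance, where $n_\Psi\gg n_C$. The ratio to the usual prediction $\sigma_{\rm abs}n_\Psi$ then lies between $K_2^-/\sigma_{\rm abs}=0.28$ and $K_2^+/\sigma_{\rm abs}=0.58$ for pions. On a free nucleon, the same formulas give $13\lesssim K_2\le31$ mb, which brackets the inelastic cross section. The suppression is thus a nuclear effect, and fitting $\Lambda$ to hydrogen data does not account for it.

### C. Dark photon flux

Each hadron in a thick target is eventually absorbed, so it yields $\sigma_{\rm abs}^{-1}d\sigma/dz$ dark photons per unit $z$. It remains to evaluate $n_C$. Let $Q_0^2=z^2m_h^2/(1-z)$, so that $\kappa^2=(1-z)(Q^2-Q_0^2)$. For the pion,

$$
n_C^\pi=\frac{\alpha\epsilon^2}{4\pi z}\int_{Q_0^2}^\infty dQ^2\,\frac{[4\kappa^2+m^2(2-z)^2]\,F_\pi(-Q^2)^2}{(Q^2+m^2)^2}. \tag{13}
$$

We use $F_\pi=1/(1+Q^2/\Lambda_\pi^2)$, with $\Lambda_\pi^2=0.54\ {\rm GeV}^2$ from the charge radius [15]. Set $a_1=Q_0^2+m^2$, $a_2=Q_0^2+\Lambda_\pi^2$ and $\ell=\ln(a_1/a_2)/(a_1-a_2)$. Then

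$$
n_C^\pi=\frac{\alpha\epsilon^2\Lambda_\pi^4}{4\pi z}\,
\frac{m^2(2-z)^2\big(a_1^{-1}+a_2^{-1}-2\ell\big)+4(1-z)\big[(a_1+a_2)\ell-2\big]}{(a_1-a_2)^2}. \tag{14}
$$

For comparison, Eq. (6) gives, with $u=\eta^2/(z\Lambda^2)$,

$$
\begin{aligned}
n_\Psi=\frac{\alpha\epsilon^2}{4\pi}|F_\pi(m^2)|^2\frac{1-z}{z}\bigg\{&2\ln\Big(1+\frac1{u^2}\Big)-\frac{2}{1+u^2}\\
&+\frac{z(m^2-4m_\pi^2)}{\Lambda^2}\Big[\frac1u+\frac{u}{2(1+u^2)}-\frac32{\rm arccot}\,u\Big]\bigg\}.
\end{aligned} \tag{15}
$$

**Table II.** The pion–iron cross section $d\sigma/dz$ at $m=1.3$ GeV and $z=0.5$, in units of $(\alpha\epsilon^2/4\pi)$ mb. We take $|F_\pi(m^2)|^2\simeq2$ [16]. Equation (14) gives $n_C^\pi=0.928\,\alpha\epsilon^2/4\pi$.

| $\Lambda$ (GeV) | 0.5 | 1.0 | 1.2 | 2.0 |
|---|---|---|---|---|
| Ref. [4] scaled to iron, $\sigma_{\rm abs}n_\Psi$ | 0.6 | 100 | 310 | 2560 |
| Eq. (11) | 247–262 | 187–408 | 174–601 | 485–2220 |

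Table II shows the effect. Over the range of $\Lambda$ used in Ref. [7], the spread shrinks from a factor of more than 4000 to a factor of at most 13. Lowering $\Lambda$ further does not enlarge it.

For the proton, let $P=p+p'$, $\Delta=p-p'$ and $\tau=Q^2/4m_p^2$. The spin-averaged product of currents is

$$
\frac{G_E^2+\tau G_M^2}{1+\tau}P^\mu P^\nu+G_M^2(\Delta^2g^{\mu\nu}-\Delta^\mu\Delta^\nu).
$$

We keep only the longitudinal polarization, which underestimates $n_C$. The numerator in Eq. (13) is then replaced by

$$
m^2\Big[(2-z)^2\frac{G_E^2+\tau G_M^2}{1+\tau}-z^2G_M^2\Big]
=4m^2(1-z)\,\frac{(2-z)^2G_E^2+(\kappa/m_p)^2G_M^2}{(2-z)^2+(\kappa/m_p)^2}.
$$

Since $G_M\ge G_E$, this is at least $4m^2(1-z)G_E^2$. We use the dipole form $G_E=(1+Q^2/\Lambda_D^2)^{-2}$ with $\Lambda_D^2=0.71\ {\rm GeV}^2$. Jensen's inequality for $(Q^2+m^2)^{-2}$ with weight $G_E^2$ gives

$$
n_C^p\ \ge\ \frac{\alpha\epsilon^2}{3\pi}\,\frac{1-z}{z}\,
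\frac{m^2\Lambda_D^2}{(1+Q_0^2/\Lambda_D^2)^3\,\big(m^2+\tfrac12\Lambda_D^2+\tfrac32Q_0^2\big)^2}. \tag{16}
$$

The resulting proton flux bound does not use the unmeasured form factors below the $p\bar p$ threshold.

### D. Dark photon decays

Let $R$ be the ratio of the hadronic and muonic $e^+e^-$ cross sections at energy $m$. Well above the muon threshold, the width and leptonic branching ratio are

$$
\Gamma=\epsilon^2\hat\Gamma,\qquad \hat\Gamma=\frac{\alpha m}{3}(2+R),\qquad {\rm BR}_{\ell\ell}=\frac{2}{2+R}. \tag{17}
$$

The probability of decay between distances $L_1$ and $L_2$ is $P_{\rm dec}=e^{-L_1/d}-e^{-L_2/d}$, where $d=\omega/(m\Gamma)$.

## III. Signal Events at DarkQuest

### A. Setup and secondary pion flux

Following Refs. [2,3], we take $E_0=120$ GeV, an iron dump, $N_{\rm POT}=10^{20}$ protons on target and a 5–12 m decay region. Ten events define the sensitivity.

One moment of the pion flux can be summed over all generations by the method used for cosmic-ray cascades [17]. Let $Z_{ij}$ be the mean sum of squared energy fractions of the particles $j$ produced when $i$ is absorbed. Let $U_j$ be the sum of squared energies of all particles $j$ absorbed per incident proton. With Feynman scaling, a cascade of nucleons and charged pions obeys

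$$
U_N=E_0^2+Z_{NN}U_N,\qquad U_\pi=Z_{N\pi}U_N+Z_{\pi\pi}U_\pi .
$$

We adopt the benchmarks $Z_{N\pi}=0.05$, $Z_{NN}=0.26$ and $Z_{\pi\pi}=0.22$, typical of light nuclei [17]. Then

$$
U_\pi=\frac{Z_{N\pi}E_0^2}{(1-Z_{NN})(1-Z_{\pi\pi})}\simeq0.09\,E_0^2 . \tag{18}
$$

Where a first-generation spectrum is needed, we use $dN_\pi/dx=1.5(1-x)^4/x$ with $x=E/E_0$, which has the same $Z_{N\pi}$.

### B. Minimum bremsstrahlung signal

Take $m=1.3$ GeV, $\epsilon=4\times10^{-7}$ and $R\simeq1.5$, and require $\omega>30$ GeV. Equations (14) and (16) give

$$
\int_{0.5}^{0.9}dz\;n_C^\pi\,N_\pi\Big(x>\frac{1}{4z}\Big)\simeq0.0114\,\frac{\alpha\epsilon^2}{4\pi},\qquad
\int_{0.25}^{0.5}dz\;n_C^p\gtrsim0.072\,\frac{\alpha\epsilon^2}{4\pi}.
$$

By Eq. (12), first-generation pions supply at least about 34 dark photons and primary protons about 157.

For $30<\omega<120$ GeV we have $P_{\rm dec}>0.13$. Production deeper in the dump only increases this probability. Thus **at least about 14 lepton pairs** are produced in the decay region, before detector acceptance, whatever the timelike and off-shell form factors are.

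Assumption 1 neglects a phase of order $(Q^2+m^2)l/2\omega$, where $l\simeq2.2$ fm is the rms depth of the nucleus. This phase is about 0.4 at 30 GeV and falls as $1/\omega$. We therefore expect corrections of tens of percent to this estimate.

### C. Maximum mass reach from secondary pions

For $m\gtrsim2$ GeV, away from narrow resonances, inclusive production is described by quark annihilation. This includes the leading-power part of bremsstrahlung and does not require the assumptions of Sec. II. The parton cross section is $(4\pi^2\alpha\epsilon^2e_q^2/3)\,\delta(\hat s-m^2)$.

Averaged over $\pi^\pm$, the $u$, $\bar u$, $d$ and $\bar d$ densities equal a common function $f(z)$, and we take the strange density to be no larger. Integrating over the target parton gives

$$
\frac{d\sigma_{\rm DY}}{dz}\le k_{\rm DY}\,A\,\frac{4\pi^2\alpha\epsilon^2}{3m^2}\,f(z)\,F_2\Big(\frac{m^2}{2m_p\omega}\Big). \tag{19}
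$$

Here $A=56$, $F_2$ is the structure function per nucleon, and $k_{\rm DY}$ represents higher orders.

Two inequalities remove the dependence on $\epsilon$ and on the shape of the pion spectrum. First, $te^{-t}\le1/e$ implies

$$
\epsilon^2P_{\rm dec}\le\epsilon^2e^{-\epsilon^2L_1m\hat\Gamma/\omega}\le\frac{\omega}{e\,L_1m\hat\Gamma},
$$

where $e$ now denotes Euler's number.

Second, suppose the analysis accepts lepton opening angles up to $\Theta$, and set $\xi=\omega\Theta/2m$. An accepted decay requires $\xi\ge1$ and $|\cos\theta^*|\le\sqrt{1-\xi^{-2}}\le\xi/2$. For the $1+\cos^2\theta^*$ distribution, the acceptance is therefore at most $\omega\Theta/4m$.

The product of the two bounds is proportional to $\omega^2=z^2E^2$, so the cascade enters only through Eq. (18). For all $\epsilon$,

$$
N_{\rm sig}^\pi\le\frac{N_{\rm POT}\,{\rm BR}_{\ell\ell}\,\Theta\,U_\pi}{4e\,L_1m^2\hat\Gamma}\;
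\frac{4\pi^2\alpha\,k_{\rm DY}A\,F_2^{\max}}{3m^2\sigma_{\rm abs}}\int_0^1dz\,z^2f(z). \tag{20}
$$

We take $R\ge2$ and the generous benchmarks $k_{\rm DY}=2$, $F_2^{\max}=0.5$ and $\int z^2f\,dz=0.065$. We set $L_1=4$ m to allow for the depth of the shower. Then

$$
N_{\rm sig}^\pi\lesssim10\,\Big(\frac{2.7\ {\rm GeV}}{m}\Big)^5\,\frac{N_{\rm POT}}{10^{20}}\,\frac{\Theta}{0.2}. \tag{21}
$$

For this setup, the entire pion cascade cannot give ten dilepton events above about 2.7 GeV. A factor of two in the normalization changes this mass by 15%. Equation (21) is a ceiling, and the actual reach will be lower.

## IV. Conclusion

We have derived a single cross section for coherent, quasi-elastic and inelastic dark photon bremsstrahlung on a nucleus. It needs neither the cutoff nor the variable target mass of Ref. [3], and it adds the elastic channel and nuclear absorption to Ref. [4]. It implies a minimum rate fixed by spacelike form factors and hadronic cross sections, for both pions and protons.

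The lower bound is a consequence of assumptions 1–4 and is not a theorem of QCD. Radiation from debris could interfere with the amplitudes we keep. Small, weakly absorbed configurations will also invalidate assumption 2 at larger masses. These effects can be tested, because $d\sigma_{\mu\mu}/dm^2=\alpha\sigma/(3\pi m^2\epsilon^2)$ turns Eq. (12) into a lower bound on the forward dimuon continuum.

Our results put the sensitivity near 1 GeV on firmer ground, but they do not extend the mass reach. Equation (21) leaves little room for the large extension anticipated in Ref. [3]. Existing limits near the $\rho$ and $\omega$ masses should also be revisited with nuclear absorption included.

## Appendix A: Nuclear averages

For one nucleon we use

$$
s(\mathbf b)=1-\gamma e^{-b^2/2B},\qquad \gamma=\frac{4\sigma_{\rm el}}{\sigma_{\rm tot}},\qquad B=\frac{\sigma_{\rm tot}}{4\pi\gamma}.
$$

We take $(\sigma_{\rm tot},\sigma_{\rm el})=(24,\,3.5)$ mb for $\pi$ and $V$, and $(39,\,7)$ mb for the proton [15]. We write $\sigma_{\rm in}=\sigma_{\rm tot}-\sigma_{\rm el}$.

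Each $Y$ in Eq. (10) is a product over nucleons of a one-nucleon factor $y$, such as $s_0s_1s_V$. Define $\sigma\{y\}=\int d^2t\,(1-y)$, where $\mathbf t$ is the nucleon position. For nuclear thickness $T$, assumption 4 gives

$$
\langle Y\rangle=\Big[1-\frac1A\int d^2t\,T(\mathbf t)(1-y)\Big]^A\simeq e^{-T(\mathbf b)\,\sigma\{y\}} .
$$

Hence $[Y]=\Sigma(\sigma\{y\})$, where $\Sigma(\sigma)=\int d^2b\,(1-e^{-\sigma T})$ is increasing.

Direct integration gives $\sigma\{s\}=\sigma_{\rm tot}/2$ and $\sigma\{s^2\}=\sigma_{\rm in}$. For arbitrary separations,

$$
\sigma_{\rm in}^h\le\sigma\{s_0s_1\}\le\sigma^h_{\rm tot},\qquad
\max\big(\sigma_*,\,\sigma\{s_0s_1\}\big)\le\sigma\{s_0s_1s_V\}\le\sigma^h_{\rm tot}+\tfrac12\sigma^V_{\rm tot}, \tag{A1}
$$

where $\sigma_*$ is the value at zero separation:

$$
\sigma_*=\sigma^h_{\rm in}+\tfrac12\sigma^V_{\rm tot}-\frac{4\pi\gamma_h\gamma_VB_hB_V}{B_h+B_V}+\frac{2\pi\gamma_h^2\gamma_VB_hB_V}{B_h+2B_V}. \tag{A2}
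$$

The upper bounds follow from $1-\prod s_i\le\sum(1-s_i)$. The lower bounds other than $\sigma_*$ follow from $s_0s_1\le(s_0^2+s_1^2)/2$ and $s_V\le1$. The first of these inequalities also reduces the remaining bound to one on

$$
\sigma\{s_i^2s_V\}=\sigma^h_{\rm in}+\tfrac12\sigma^V_{\rm tot}-\int d^2t\,(1-s_i^2)(1-s_V),\qquad i=0,1 .
$$

Both factors in the integral decrease with distance from their centers. By the Hardy–Littlewood rearrangement inequality, their overlap is largest when the centers coincide. This proves Eq. (A1). Numerically, $\sigma_*=26.86$ mb for pions and $36.66$ mb for protons.

For $T=(A/\pi R_A^2)e^{-b^2/R_A^2}$,

$$
\Sigma(\sigma)=\pi R_A^2\,{\rm Ein}\Big(\frac{A\sigma}{\pi R_A^2}\Big),\qquad {\rm Ein}(x)=\int_0^x\frac{1-e^{-t}}{t}\,dt. \tag{A3}
$$

We fix $\pi R_A^2=300$ mb from the 20.4 cm pion interaction length in iron. This predicts a proton interaction length of 16.6 cm, close to the tabulated 16.8 cm [15]. The required values are:

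| $\sigma$ (mb) | 12 | 20.5 | 24 | 26.86 | 32 | 36 | 36.66 | 39 | 51 |
|---|---|---|---|---|---|---|---|---|---|
| $\Sigma$ (mb) | 425.7 | 577.2 | 623.7 | 657.2 | 709.5 | 744.7 | 750.1 | 768.7 | 849.2 |

For either projectile, $K_0=2\Sigma(12)-\Sigma(20.5)$ and $[S_V^2]-[S_V]=151.5$ mb. For pions, Eq. (A1) gives, in mb,

$$
\begin{gathered}
151.5+\Sigma(20.5)-\Sigma(36)\le K_1\le151.5+\Sigma(24)-\Sigma(26.86),\\
2\Sigma(26.86)\le K_2+2\Sigma(20.5)\le2\Sigma(36).
\end{gathered}
$$

For protons it gives

$$
\begin{gathered}
151.5+\Sigma(32)-\Sigma(51)\le K_1\le151.5,\\
2\Sigma(36.66)\le K_2+\Sigma(20.5)+\Sigma(32)\le2\Sigma(51).
\end{gathered}
$$

These are the entries of Table I.

To check the dependence on nuclear shape, consider a uniform sphere of radius 5 fm. It has $\Sigma=435,\ 575,\ 612,\ 637,\ 690$ mb at $\sigma=12,\ 20.5,\ 24,\ 26.86,\ 36$ mb. The pion constant in Eq. (12) changes by less than 1%. The resonance factor is more sensitive and becomes 0.21–0.40.

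## Appendix B: Radiation from pion deflection

The mechanism of Ref. [3] is the surviving-pion channel with $S_V=1$ and $\Psi=\psi$. In momentum space, $(S_1-S_0)\psi$ is the scattering amplitude at transfer $\mathbf q$ times $\psi(\boldsymbol\kappa')-\psi(\boldsymbol\kappa)$, where $\boldsymbol\kappa'=\boldsymbol\kappa+z\mathbf q$. To all orders in the target interaction,

$$
\frac{d\sigma_{\rm defl}}{dz}=\int d\sigma_{\rm sc}(q)\,W(z,q). \tag{B1}
$$

Here $d\sigma_{\rm sc}$ is the nonradiative coherent plus quasi-elastic cross section, and $W$ is Eq. (3) evaluated on the difference of wave functions.

With $H'=\kappa'^2+\eta^2$, the identity $2\boldsymbol\kappa\cdot\boldsymbol\kappa'=H+H'-2\eta^2-z^2q^2$ gives

$$
\sum_\lambda|\psi_\lambda(\boldsymbol\kappa')-\psi_\lambda(\boldsymbol\kappa)|^2=\frac{4z^2q^2}{HH'}+z^2(m^2-4m_\pi^2)\Big(\frac1H-\frac1{H'}\Big)^2 .
$$

A Feynman parameter gives

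$$
\int\frac{d^2\kappa}{\pi HH'}=\int_0^1\frac{dt}{\eta^2+t(1-t)z^2q^2}=\frac{\mathcal G}{\eta^2},\qquad
\mathcal G=\frac{{\rm arsinh}\,\zeta}{\zeta\sqrt{1+\zeta^2}},\qquad \zeta=\frac{zq}{2\eta}.
$$

Therefore

$$
W=\frac{\alpha\epsilon^2}{2\pi}\,\frac{z(1-z)}{\eta^2}\Big[2q^2\mathcal G+(m^2-4m_\pi^2)(1-\mathcal G)\Big]. \tag{B2}
$$

For $m=0$ and small $z$ and $q$, this reduces to the classical result $2\alpha\epsilon^2q^2/(3\pi zm_\pi^2)$.

For a heavy $A'$ away from $z=1$, we have $\zeta\ll1$ and $W\propto q^2$. The target then enters only through the dimensionless moment

$$
I=\int q^2\,d\sigma_{\rm sc}=\int d^2b\,\langle|\nabla S_\pi|^2\rangle .
$$

Differentiating the nuclear average of $S_\pi(\mathbf b)S_\pi(\mathbf b')$ with respect to both arguments gives

$$
\langle|\nabla S_\pi|^2\rangle=e^{-\sigma_{\rm in}T}\big(\pi\gamma^2T+\tfrac14\sigma_{\rm in}^2|\nabla T|^2\big).
$$

With $x=A\sigma_{\rm in}/\pi R_A^2=3.83$,

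$$
I=\pi\gamma^2A\,\frac{1-e^{-x}}{x}+\pi\big[{\rm Ein}(x)-1+e^{-x}\big]=15.3+3.0=18.3. \tag{B3}
$$

In the chiral model, the terms that grow with energy are the Weinberg–Tomozawa vertex and the contact part of the nucleon-pole graphs. They combine into an amplitude of magnitude $|1-g_A^2|\,s/2f_\pi^2$. The incoherent sum of Ref. [3] thus has $d\sigma_{\rm sc}/dq^2=A(1-g_A^2)^2/(64\pi f_\pi^4)$ for $q<4\pi f_\pi$. For $g_A=1.27$,

$$
I_\chi=2\pi^3A(1-g_A^2)^2\simeq1300\simeq70\,I. \tag{B4}
$$

The excess arises because the chiral amplitude has neither a diffractive falloff in $q$ nor nuclear shadowing. In the units of Table II, deflection contributes only about 9, compared with the lower bound of 174.

Finally, the endpoint $z_{\max}=0.85$ quoted in Ref. [3] for a free nucleon, at $E=30$ GeV and $m=1$ GeV, is not a kinematic limit. A final pion at rest and a nucleon recoiling forward with momentum 0.17 GeV conserve four-momentum at $z=0.995$. No heavy effective target is needed to reach $z\simeq1$.

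## References

[1] B. Holdom, Phys. Lett. B **166**, 196 (1986).

[2] A. Berlin, S. Gori, P. Schuster and N. Toro, arXiv:1804.00661.

[3] D. Curtin, Y. Kahn and R. Nguyen, arXiv:2305.19309.

[4] D. Gorbunov and E. Kriukova, arXiv:2510.00213.

[5] S. Foroughi-Abari and A. Ritz, arXiv:2108.05900; S. Foroughi-Abari, P. Reimitz and A. Ritz, arXiv:2409.09123; D. Gorbunov and E. Kriukova, arXiv:2409.11386.

[6] F. Kling, P. Reimitz and A. Ritz, arXiv:2509.09437.

[7] Y. Kyselov and M. Ovchynnikov, arXiv:2409.11096.

[8] L. D. Landau and I. Ya. Pomeranchuk, Zh. Eksp. Teor. Fiz. **24**, 505 (1953).

[9] G. Fäldt, arXiv:hep-ph/0701142, building on R. J. Glauber, in *Lectures in Theoretical Physics*, Vol. 1 (Interscience, 1959).

[10] B. Z. Kopeliovich, A. Schäfer and A. V. Tarasov, Phys. Rev. C **59**, 1609 (1999).

[11] V. N. Gribov, Sov. Phys. JETP **30**, 709 (1970); T. H. Bauer, R. D. Spital, D. R. Yennie and F. M. Pipkin, Rev. Mod. Phys. **50**, 261 (1978).

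[12] R. T. Deck, Phys. Rev. Lett. **13**, 169 (1964); U. D'Alesio and H. J. Pirner, Eur. Phys. J. A **7**, 109 (2000).

[13] B. Fornal, A. V. Manohar and W. J. Waalewijn, JHEP **05** (2018) 106.

[14] D. E. Soper, Phys. Rev. D **4**, 1620 (1971); S. Dawson, Nucl. Phys. B **249**, 42 (1985).

[15] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[16] J. P. Lees et al. (BaBar Collaboration), Phys. Rev. D **86**, 032013 (2012).

[17] T. K. Gaisser, *Cosmic Rays and Particle Physics* (Cambridge University Press, 1990); P. Lipari, Astropart. Phys. **1**, 195 (1993).
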